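\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\up}{\operatorname{up}}

\title{Fatou extensions of tropical semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the real max-plus semiring is not a Fatou extension of the integer max-plus semiring: some integer-valued functions are computed by max-plus automata only with the help of irrational weights. We then determine all Fatou extensions. For a group $\Z\subseteq\Lambda\subseteq\R$, the semiring $\Lambda_{\max}$ is a Fatou extension of $\Z_{\max}$ if and only if rationally independent elements of $\Lambda$ stay linearly independent over the computable reals. A relativised criterion holds over every subfield of $\R$. Our counterexamples are linearly ambiguous, which over $\Z$ is optimal, and deciding whether integer weights suffice is $\Sigma^0_2$-complete.
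\end{abstract}

\section{Introduction}

Max-plus automata assign numbers to words by adding weights along a run and taking the maximum over all runs. Together with their min-plus counterparts they are among the most studied weighted automata. Part of their theory is developed for integer weights, including the undecidability of equivalence~\cite{KrobEq,ABK} and the decidability of determinisation~\cite{AAS}. Another part is developed for real weights~\cite{KLMP,LM}.

The classical way to compare two sets of weights is the \emph{Fatou property}~\cite{BR,FV}. A semiring is a Fatou extension of a subsemiring $S$ if every recognisable function whose values lie in $S$ is recognisable with weights in $S$. For the usual arithmetic semirings the answers have long been known. Fliess proved that every field extension is a Fatou extension~\cite{Fliess74}, and that $\Q_{\ge0}$ is a Fatou extension of $\N$~\cite{Fliess75}. On the other hand, $\Z$ is not a Fatou extension of $\N$, and $\R_{\ge0}$ is not a Fatou extension of $\Q_{\ge0}$ (see~\cite{BR}).

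To our knowledge the basic tropical case has remained open: \emph{if a max-plus automaton with real weights outputs only integers, is it equivalent to one with integer weights?} One might expect so. The irrational parts of the weights cancel on every optimal run, so replacing them by close rational numbers does not affect these runs. The difficulty is that there are infinitely many other runs, and any such change may lift one of them above the optimum.

In this paper we answer the question negatively and find out exactly which weights are needed. For every computable real $\theta$, such as $\sqrt2$ or $\pi$, we construct an integer-valued function that is recognisable over a subfield of $\R$ if and only if that field contains $\theta$. Conversely, computable weights are always enough. Both facts are part of a classification of the Fatou extensions of $\Z_{\max}$, and of $F_{\max}$ for every field $F\subseteq\R$ (Theorem~\ref{thm:fatou}). We also show that over $\Z$ the failure begins exactly at linear ambiguity, and that it is undecidable whether integer weights suffice for a given automaton.

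\emph{Related work.} The closest results concern the sign of the weights. Krob~\cite{KrobFatou} showed that $\Z_{\max}$ is a Fatou extension of its non-positive part, and Lombardy and Mairesse~\cite[Proposition~3.2]{LM} proved the same for $\R_{\max}$. Neither statement compares real weights with integer weights. Our proofs use three known techniques. Pumping several factors of a run at once, and recording the growth contributed by each, is used in~\cite{CMMR} to separate ambiguity classes (see also~\cite{KLMP}). Checking a counter machine by letting each run look for one error is the method of~\cite{ABK}; we need a variant in which correct computations pass with an arbitrarily large margin. Finally, Le Roux and Ziegler~\cite[Theorem~5.2]{LZ} proved that a non-empty convex closed set with effectively open complement contains a computable point. Lemma~\ref{lem:hull} below is a close relative of their theorem.

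\emph{Organization.} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:need} constructs the functions that need irrational weights, and Section~\ref{sec:fatou} proves the classification. Section~\ref{sec:finite} treats finitely ambiguous automata and Section~\ref{sec:decide} the decision problem. We conclude in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

For an additive submonoid $S$ of $\R$ we write $S_{\max}$ for the semiring $(S\cup\{-\infty\},\max,+)$. Throughout the paper, \emph{$\Gamma$ is either $\Z$ or a subfield of $\R$}, and $F$ is its field of fractions.

\subsection{Max-plus automata}

An \emph{automaton} is a nondeterministic finite automaton whose transitions, initial states and final states carry real weights. The weight $\wt(\rho)$ of an accepting run $\rho$ is the sum of its initial, transition and final weights. The automaton \emph{computes} the function that maps a word to the largest weight of an accepting run on it, and to $-\infty$ if there is no such run. A function is \emph{recognisable over $S$} if it is computed by an automaton with all weights in $S$. It is \emph{$S$-valued} if its values lie in $S\cup\{-\infty\}$. For $S\subseteq S'$, the semiring $S'_{\max}$ is a \emph{Fatou extension} of $S_{\max}$ if, over every finite alphabet, each $S$-valued function recognisable over $S'$ is recognisable over $S$.

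An automaton is \emph{finitely ambiguous} if the number of accepting runs on a word $w$ is bounded, and \emph{linearly ambiguous} if it is $O(|w|+1)$. Disjoint union computes the pointwise maximum. Product with a deterministic automaton restricts a function to a regular language. Both operations preserve linear ambiguity.

\begin{exa}\label{ex:easy}
Let $x=|w|_a-|w|_b$. A three-state automaton computes $\max\{3x,-3x,\sqrt2\,x+1\}$. This function equals $\max\{3|x|,1\}$, so it is $\Z$-valued. The run with irrational weights is the only optimal one when $x=0$. Nevertheless $\sqrt2$ can be replaced by any number in $[-2,2]$.
\end{exa}

\begin{lem}\label{lem:round}
$\Q_{\max}$ is a Fatou extension of $\Z_{\max}$.
\end{lem}
\begin{proof}
The weights have a common denominator, so the fractional part of the weight accumulated so far can be stored in the state. Outputting the changes of the integer part replaces the weight of each run by its floor. The new automaton computes $\lfloor f\rfloor=f$.
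\end{proof}

\subsection{Computable reals}

We say that a real number is \emph{$\Gamma$-computable} if it can be approximated to any requested precision by an algorithm with oracles for the cuts $\{r\in\Q\mid r<\gamma\}$ of finitely many $\gamma\in\Gamma$. \emph{$\Gamma$-enumerable} languages are defined with the same kind of oracles. For $\Gamma=\Z$ and $\Gamma=\Q$ these are the usual notions. The $\Gamma$-computable reals form a field $\Gamma^c\supseteq F$, and $(\Gamma^c)^c=\Gamma^c$. Every element of $\Gamma^c\cap[0,1]$ has a binary expansion computable with such oracles. A real number that is algebraic over $\Q^c$ belongs to $\Q^c$~\cite{Rice}.

\subsection{Pumping cycles}

We use the following elementary form of simultaneous pumping.

\begin{lem}\label{lem:pump}
For every automaton there are integers $L\ge M\ge1$ and a finite set $C$ of rational linear combinations of its weights with the following property. Let $\rho$ be an accepting run on $v_0a_1^Lv_1\cdots a_r^Lv_r$, where $a_1,\dots,a_r$ are letters. Then there are $\mu_1,\dots,\mu_r\in C$ such that, for all integers $m_1,\dots,m_r\ge-1$, the word
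\[
v_0\,a_1^{L+m_1M}\,v_1\cdots a_r^{L+m_rM}\,v_r
\]
has an accepting run of weight $\wt(\rho)+M\sum_jm_j\mu_j$.
\end{lem}
\begin{proof}
Let $N\ge1$ bound the number of states, and let $J\ge1$ bound the number of cycles of length at most $N$. Let $C$ be the set of mean weights of these cycles, and put $M=N!$ and $L=NJM$. On each factor $a_j^N$ the run contains a cycle. Hence on the $j$-th block some cycle, of length $\ell\le N$ and mean weight $\mu_j$, has $M$ disjoint occurrences. If $m_j=-1$, delete $M/\ell$ of them. Otherwise insert $m_jM/\ell$ further copies.
\end{proof}

\section{Functions that need irrational weights}\label{sec:need}

In this section we construct functions that force a prescribed linear relation on the weights of every automaton computing them.

\begin{thm}\label{thm:need}
Let $\theta_1,\dots,\theta_d\in[0,1]$ be $\Gamma$-computable, let $\lambda_1,\dots,\lambda_d\ge1$ be real numbers, and put $\lambda_0=\sum_{i=1}^d\lambda_i\theta_i$. There is a $\Gamma$-valued function $f$ such that:
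\begin{itemize}
\item[(a)] $f$ is computed by a linearly ambiguous automaton with weights in $\Gamma+\Z\lambda_0+\dots+\Z\lambda_d$;
\item[(b)] if $W$ is the $\Q$-span of the weights of any automaton computing $f$, then there are positive $\beta_1,\dots,\beta_d\in W$ with $\sum_i\beta_i\theta_i\in W$.
\end{itemize}
\end{thm}

We first draw two consequences, which already answer the question from the introduction.

\begin{exa}\label{ex:theta}
Let $\theta$ be a computable real. Take $\Gamma=\Z$, $d=1$, $\lambda_1=1$, and let $\theta_1$ be the fractional part of $\theta$. We obtain a $\Z$-valued function $f_\theta$ recognisable over $\Z+\Z\theta$. By~(b), every field over which $f_\theta$ is recognisable contains $\theta$. Thus $f_{\sqrt2}$ shows that $\R_{\max}$ is a Fatou extension of neither $\Z_{\max}$ nor $\Q_{\max}$. The function $f_\pi$ is not even recognisable with algebraic weights.
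\end{exa}

\begin{exa}
Let $c$ be a large integer. Adding $c$ to all weights shows that the $\N$-valued function $c(|w|+2)+f_{\sqrt2}(w)$ is recognisable over $\R_{\ge0}$. It is not recognisable over $\N$, since $c$ could be subtracted again. The function $c(|w|+2)-f_{\sqrt2}(w)$ gives the same separation for min-plus automata. Coding the letters by binary words of equal length transfers all these examples to a two-letter alphabet.
\end{exa}

The function $f$ will resemble Example~\ref{ex:easy}: a convex function $g$ of a vector $x$, raised by one at $x=0$. An optimal run at $x=0$ yields a linear form lying strictly below $g$ everywhere else. We let the dimension of $x$ grow, and choose $g$ so that such forms must reveal the numbers $\theta_i$.

Let $B=\{0,1\}^d$. Let $X_T$ be the space of sequences $x=(x_t)_{t\ge0}$ of vectors $x_t=(q_t,p_{t,1},\dots,p_{t,d})\in\R^{1+d}$ such that $x_t=0$ for $t\ge T$. For a word $b=b_1\cdots b_T$ over $B$ and $x\in X_T$ put
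\begin{align*}
e_{t,i}&=2p_{t-1,i}+b_{t,i}\,q_{t-1}-p_{t,i},\\
g_b(x)&=\max\bigl(\{0\}\cup\{\,|q_{t-1}-q_t|,\ e_{t,i}\mid 1\le t\le T,\ 1\le i\le d\,\}\bigr),\\
h(x)&=\lambda_0q_0+\textstyle\sum_{i=1}^d\lambda_ip_{0,i}.
\end{align*}
Fix an integer $\kappa\ge1+2\sum_{i=1}^d\lambda_i$ and binary expansions of $\theta_1,\dots,\theta_d$ computable with oracles from $\Gamma$. We call $b$ \emph{correct} if $b_{t,i}$ is the $t$-th digit of $\theta_i$ for all $t\le T$ and all $i$. Let $\theta_{t,i}\in[0,1]$ be the number obtained by dropping the first $t$ digits of $\theta_i$, so that $2^t\theta_i-\theta_{t,i}\in\Z$. Put $y_{t,i}=p_{t,i}+\theta_{t,i}q_t$. For correct $b$ we have $2\theta_{t-1,i}=b_{t,i}+\theta_{t,i}$, and therefore
\begin{equation}\label{eq:step}
2y_{t-1,i}-y_{t,i}=e_{t,i}+\theta_{t,i}(q_{t-1}-q_t)\qquad(1\le t\le T).
\end{equation}

\begin{lem}\label{lem:below}
If $b$ is correct and $x\in X_T$ is integral and non-zero, then $h(x)+1\le\kappa g_b(x)$.
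\end{lem}
\begin{proof}
The number $g=g_b(x)$ is a non-negative integer. Since $y_{T,i}=0$, equation~\eqref{eq:step} gives
\[
y_{0,i}=\sum_{t=1}^T2^{-t}(2y_{t-1,i}-y_{t,i})\le2g.
\]
Hence $h(x)=\sum_i\lambda_iy_{0,i}\le(\kappa-1)g$, which settles the case $g\ge1$.

Suppose that $g=0$. As $q_T=0$, all $q_t$ vanish, and then $2p_{t-1,i}\le p_{t,i}$ for all $t$ and $i$. As $p_{T,i}=0$, we get $2^tp_{0,i}\le p_{t,i}\le0$. Since $x\ne0$, some $p_{0,i}$ is a negative integer. Thus $h(x)\le-\lambda_i\le-1$.
\end{proof}

The next lemma is the converse: any forms that can replace $h$ must encode the numbers $\theta_i$.

\begin{lem}\label{lem:rigid}
Let $C\subseteq\R$ be finite and let $W$ be its $\Q$-span. Suppose that for infinitely many correct words $b$ there is a linear form $\varphi_b$ on $X_{|b|}$, with coefficients in $C$, such that $\varphi_b(x)<\kappa g_b(x)$ for all non-zero integral $x$. Then there are positive $\beta_1,\dots,\beta_d\in W$ with $\sum_i\beta_i\theta_i\in W$.
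\end{lem}
\begin{proof}
For a finitely supported $x$, the value $g_b(x)$ is the same for all correct $b$ with $x\in X_{|b|}$. Denote it by $g(x)$. By K\"onig's lemma there is a form
\[
\varphi(x)=\sum_{t\ge0}\Bigl(\tau_tq_t+\sum_i\sigma_{t,i}p_{t,i}\Bigr)
\]
with coefficients in $C$ such that each finite initial part of $\varphi$ is an initial part of some $\varphi_b$. Hence $\varphi(x)<\kappa g(x)$ for all finitely supported, non-zero, integral $x$. By positive homogeneity and continuity, $\varphi(x)\le\kappa g(x)$ for all finitely supported real $x$. We test these inequalities on three kinds of sequences.

First, $g(x)\le4$ whenever all entries of $x$ are in $\{-1,0,1\}$. Choosing as entries the signs of finitely many coefficients shows that the absolute values of the coefficients of $\varphi$ sum to at most $4\kappa$. Since $C$ is finite, there is $s$ such that $\tau_t=\sigma_{t,i}=0$ for all $t>s$.

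Second, fix $i$, let $p_{t,i}=-2^t$ for $t\le s$, and let all other entries be zero. Then $g(x)=0$, so $\varphi(x)<0$. Therefore
\[
\beta_i=\sum_{t\le s}2^t\sigma_{t,i}
\]
is a positive element of $W$.

Third, let $\varepsilon\in\{-1,1\}$ and $m\ge1$. Put $q_t=\varepsilon$ for $t\le s$, let $q_t$ then move to $0$ in $m$ equal steps, and put $p_{t,i}=-\theta_{t,i}q_t$. All $y_{t,i}$ vanish, so~\eqref{eq:step} gives $g(x)\le1/m$. Consequently
\[
\varepsilon\sum_{t\le s}\Bigl(\tau_t-\sum_i\sigma_{t,i}\theta_{t,i}\Bigr)=\varphi(x)\le\kappa/m.
\]
This holds for both signs and all $m$, so the sum is zero. It follows that
\[
\sum_i\beta_i\theta_i=\sum_{t\le s}\tau_t+\sum_{t\le s}\sum_i\sigma_{t,i}\,(2^t\theta_i-\theta_{t,i}).
\]
The right-hand side is in $W$, because the numbers $2^t\theta_i-\theta_{t,i}$ are integers.
\end{proof}

The digits $b$ will be part of the input, and Lemma~\ref{lem:below} fails if they are wrong. We therefore need a penalty that is unavoidable for wrong digits and can be made negligible for correct ones.

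\begin{lem}\label{lem:check}
Let $P\subseteq B^*$ be $\Gamma$-enumerable. There are an alphabet $\Delta$, a morphism $\eta:\Delta^*\to B^*$ with $\eta(\Delta)\subseteq B\cup\{\epsilon\}$, a regular language $R\subseteq\Delta^*$, and a linearly ambiguous automaton over $\Gamma$ computing a function $V$ that is finite exactly on $R$, such that:
\begin{itemize}
\item[(i)] if $u\in R$ and $\eta(u)\notin P$, then $V(u)\ge0$;
\item[(ii)] for all $b\in P$ and $K\in\N$ there is $u\in R$ with $\eta(u)=b$ and $V(u)\le-K$.
\end{itemize}
For $\Gamma=\Z$ the construction is effective in an enumerator of $P$.
\end{lem}
\begin{proof}
Consider machines with finite control and a vector $c\in\Z^k$ of counters, initially zero. A transition $\delta$ has a label in $B\cup\{\epsilon\}$, a guard $\alpha+a\cdot c<0$ with $\alpha\in\Gamma$ and $a\in\Gamma^k$, and an update $\up(\delta)\in\{-1,0,1\}^k$. It may be taken if the guard holds, and it adds the update to $c$.

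Some such machine accepts $P$. Indeed, for a non-negative counter $c_i$ the guards $c_i-1<0$ and $-c_i<0$ provide a zero test, so these machines simulate Turing machines~\cite{Minsky}. Oracles for rational cuts can be eliminated. For irrational $\gamma\in\Gamma$, a query about $(c_1-c_2)/c_3$ with $c_3>0$ is answered by the guards $\pm(c_1-c_2-\gamma c_3)<0$, exactly one of which holds. We may assume that the initial state is not final.

Let $\Delta$ consist of the transitions and three letters $\mathtt r,\mathtt s,\mathtt z$. The morphism $\eta$ maps transitions to their labels and erases the other letters. Let $R$ be the set of words
\[
u=\mathtt r^{U}\ \delta_1\mathtt s^{U_1}\mathtt z^{Z_1}\cdots\delta_n\mathtt s^{U_n}\mathtt z^{Z_n}
\]
where $\delta_1\cdots\delta_n$ is a path from the initial state to a final state, guards being ignored. Let $(\alpha_j,a_j)$ be the guard of $\delta_j$, and put
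\[
Z=\sum_{l=1}^nZ_l,\qquad c^{(j)}=\sum_{l<j}\up(\delta_l),\qquad \hat c^{(j)}=\sum_{l<j}U_l\up(\delta_l).
\]
Define $V(u)$ as the maximum, over $1\le j\le n$, of the three numbers
\[
U_j-U-Z_j,\qquad U-U_j-Z_j,\qquad \alpha_jU+a_j\cdot\hat c^{(j)}+\|a_j\|_1Z.
\]
The automaton guesses at the start one of the three expressions and the transition $\delta_j$. Later it marks one occurrence of this transition. The weight of each letter is determined by the guess, the last transition read, and whether the marked block is ahead, current or behind. There are $3n$ accepting runs.

For~(i), suppose that $V(u)<0$. Then $|U_l-U|<Z_l$ for all $l$, so $\|\hat c^{(j)}-Uc^{(j)}\|_\infty\le Z$. Hence
\[
U\,(\alpha_j+a_j\cdot c^{(j)})\le\alpha_jU+a_j\cdot\hat c^{(j)}+\|a_j\|_1Z<0.
\]
As $U\ge0$, every guard holds along the path, and so $\eta(u)\in P$.

For~(ii), take an accepting computation on $b$, and let $Z_l=m$ and $U_l=U=m^2$ for all $l$. The three numbers become $-m$, $-m$ and $m^2(\alpha_j+a_j\cdot c^{(j)})+\|a_j\|_1nm$. They tend to $-\infty$ as $m$ grows.
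\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:need}]
Let $P$ be a $\Gamma$-enumerable set of correct words and apply Lemma~\ref{lem:check}. For the theorem we take the set of all correct words, but we will only use that $P$ is infinite, and only in the proof of~(b).

Extend $\Delta$ by \emph{data letters} $\mathtt a_j^+$ and $\mathtt a_j^-$ for $0\le j\le d$. Given a word $w$, let $n(w)$ be its number of data letters, let $u$ be the word obtained by erasing them, and let $b=\eta(u)$ and $T=|b|$. The $T$ letters of $u$ not erased by $\eta$ cut $w$ into segments numbered $0,\dots,T$. Call $w$ \emph{well formed} if $u\in R$ and segment $T$ has no data letters. This is a regular condition. A well-formed word determines an integral $x\in X_T$: coordinate $j$ of $x_t$ is the number of letters $\mathtt a_j^+$ minus the number of letters $\mathtt a_j^-$ in segment $t$, where coordinate $0$ is $q_t$. For well-formed $w$ we define
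\begin{equation}\label{eq:def}
f(w)=\max\{\,\kappa g_b(x),\ \ h(x)+1,\ \ V(u)+\kappa n(w)+1\,\},
\end{equation}
and we let $f(w)=-\infty$ otherwise.

We start with~(a). An automaton for $\kappa g_b(x)$ chooses one of the $(d+2)T+1$ linear expressions whose maximum is $g_b(x)$. Each non-zero expression involves two consecutive segments $t-1$ and $t$. The automaton guesses $b_t$ on entering the first of them and checks it on leaving. The term $h(x)+1$ is computed deterministically with weights $0$, $1$ and $\pm\lambda_j$. For the last term, add loops of weight $\kappa$ on the data letters to the automaton for $V$, and add $1$ to its initial weights. The union of the three automata, restricted to well-formed words, proves~(a).

Next we show that $f$ is $\Gamma$-valued. Let $\chi(x)$ be $1$ if $x=0$ and $0$ otherwise. We claim that for well-formed $w$,
\begin{equation}\label{eq:value}
f(w)=\max\{\,\kappa g_b(x)+\chi(x),\ \ V(u)+\kappa n(w)+1\,\}.
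\end{equation}
This is clear for $x=0$. For $x\ne0$ we check that the middle term of~\eqref{eq:def} is redundant. If $b\in P$, this is Lemma~\ref{lem:below}. If $b\notin P$, then $V(u)\ge0$, while $h(x)\le\kappa n(w)$ because $0\le\lambda_j\le\kappa$ for all $j$. This proves~\eqref{eq:value}, whose right-hand side is in $\Gamma$.

It remains to prove~(b). Take any automaton computing $f$, and let $L$, $M$ and $C\subseteq W$ be given by Lemma~\ref{lem:pump}. Fix $b\in P$, of length $T$. For each $K$ choose $u_K\in R$ with $\eta(u_K)=b$ and $V(u_K)\le-K$. Obtain $w_K$ from $u_K$ by inserting the blocks $(\mathtt a_j^+)^L$ and $(\mathtt a_j^-)^L$, for every $j$, into every segment $t<T$. The word $w_K$ encodes $x=0$, and $n(w_K)$ does not depend on $K$. So $f(w_K)=1$ for large $K$.

Apply Lemma~\ref{lem:pump} to an optimal run on $w_K$. It assigns numbers $\mu_{t,j}^+,\mu_{t,j}^-\in C$ to the inserted blocks. There are finitely many possible assignments, so we can fix one that occurs for infinitely many $K$. Consider any integers $m_{t,j}^\pm\ge-1$, and let $x\in X_T$ have coordinates $m_{t,j}^+-m_{t,j}^-$. The pumped word encodes $Mx$, and its number of data letters does not depend on $K$. Among the infinitely many $K$, choose one so large that the second term of~\eqref{eq:value} is negative on the pumped word. Comparing the pumped run with the value of $f$ gives
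\begin{equation}\label{eq:pumped}
1+M\sum_{t,j}\bigl(m_{t,j}^+\mu_{t,j}^++m_{t,j}^-\mu_{t,j}^-\bigr)\le M\kappa g_b(x)+\chi(x).
\end{equation}
Taking $m_{t,j}^+=m_{t,j}^-=-1$ for one pair $(t,j)$, and zero elsewhere, yields $\mu_{t,j}^-\ge-\mu_{t,j}^+$.

Let $\varphi_b$ be the linear form on $X_T$ with coefficients $\mu_{t,j}^+$. Given a non-zero integral $x$, let $m_{t,j}^+$ and $m_{t,j}^-$ be the positive and negative parts of its coordinates. The sum in~\eqref{eq:pumped} is then at least $\varphi_b(x)$, and hence $\varphi_b(x)<\kappa g_b(x)$. Such a form exists for each of the infinitely many $b\in P$. Lemma~\ref{lem:rigid} now gives~(b).
\end{proof}

We record two features of the proof for Section~\ref{sec:decide}.

\begin{rem}\label{rem:P}
For every $\Gamma$-enumerable set $P$ of correct words, $f$ is $\Gamma$-valued and satisfies~(a). It satisfies~(b) whenever $P$ is infinite.
\end{rem}

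\begin{rem}\label{rem:indep}
By~\eqref{eq:value}, $f$ is determined by $\kappa$ and the machine for $P$. It does not change if the $\theta_i$ are replaced by other numbers for which all words of $P$ are still correct.
\end{rem}

\section{Fatou extensions of max-plus semirings}\label{sec:fatou}

We now show that the construction of Section~\ref{sec:need} accounts for every failure of the Fatou property. For $\Gamma=\Z$ the next theorem covers all groups between $\Z$ and $\R$. For a field $\Gamma$ it covers in particular all extension fields inside $\R$.

\begin{thm}\label{thm:fatou}
Let $\Lambda$ be a $\Gamma$-submodule of $\R$ containing $\Gamma$. Then $\Lambda_{\max}$ is a Fatou extension of $\Gamma_{\max}$ if and only if every finite family in $\Lambda$ that is linearly independent over $F$ is linearly independent over $\Gamma^c$. If this condition fails, there is a linearly ambiguous counterexample.
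\end{thm}

\begin{exa}
Let $F$ be a subfield of $\R$. Then $\R_{\max}$ is a Fatou extension of $F_{\max}$ exactly when $F=F^c$. Indeed, the condition is trivial if $F=F^c$, and it fails for the family $1,\theta$ if $\theta\in F^c\setminus F$. In particular, every $\Z$-valued function recognisable over $\R$ is recognisable over $\Q^c$. By Example~\ref{ex:theta}, $\Q^c$ is the least field with this property.
\end{exa}

\begin{exa}
The semiring $\Q(\theta)_{\max}$ is a Fatou extension of $\Z_{\max}$ if and only if $\theta$ is rational or not computable. Computable irrationals are excluded by Example~\ref{ex:theta}. A non-computable $\theta$ is transcendental over $\Q^c$, so $\Q(\theta)$ satisfies the condition.
\end{exa}

\begin{exa}
Let $\tau$ be non-computable and $\Lambda=\Z+\Z\tau+\Z\sqrt2\,\tau$. This group contains no computable irrational. Still, $\Lambda_{\max}$ is not a Fatou extension of $\Z_{\max}$, as the family $\tau,\sqrt2\,\tau$ shows.
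\end{exa}

For the proof we treat the weights outside $F$ as parameters. Let $\cA$ be an automaton computing an $F$-valued function $f$. Choose weights $\xi_1,\dots,\xi_k$ of $\cA$ such that $1,\xi_1,\dots,\xi_k$ is a basis of the $F$-span of $1$ and all weights. Each weight is the value at $\xi=(\xi_1,\dots,\xi_k)$ of a unique affine function with coefficients in $F$. Evaluating these functions at $z\in\R^k$ gives an automaton $\cA(z)$. The weight of an accepting run $\rho$ in $\cA(z)$ is an affine function $\wt_\rho(z)$, and we call $\rho$ \emph{plain} if this function is constant.

Since $f$ is $F$-valued, all optimal runs of $\cA$ are plain. Hence $f(w)$ is the largest weight of a plain run on $w$, and $\cA(z)$ computes $f$ for every $z$ in the set
\[
D=\{z\in\R^k\mid \wt_\rho(z)\le f(w)\text{ for every word $w$ and accepting run $\rho$ on $w$}\}.
\]
This set is closed and convex, and it contains $\xi$. In Example~\ref{ex:easy} it is the interval $[-2,2]$.

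\begin{lem}\label{lem:hull}
If $D$ has empty interior, then it lies in an affine hyperplane with coefficients in $\Gamma^c$.
\end{lem}
\begin{proof}
Fix a $\Q$-basis of the $\Q$-span of the finitely many coefficients occurring in $\cA(z)$. For a rational combination of this basis we can decide whether it is zero, and then find its sign using oracles from $\Gamma$. So we can recognise plain runs and compute $f(w)$. Thus we can enumerate the inequalities defining $D$ and test each of them at any rational point.

The affine hull of $D$ has some dimension $r<k$. After permuting coordinates, it is the graph of an affine map $\psi:\R^r\to\R^{k-r}$. The projection of $D$ to $\R^r$ has non-empty interior, so it contains $r+1$ affinely independent rational points. (For $r=0$ take the unique point of $\R^0$.) It suffices to show that $\psi(a)$ has $\Gamma$-computable coordinates for each such point $a$. Then $\psi$ has coefficients in $\Gamma^c$, and its last coordinate defines the required hyperplane.

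Fix a compact rational box $Y$ containing $\psi(a)$. The only $y\in Y$ with $(a,y)\in D$ is $\psi(a)$. At stage $n$, divide each side of $Y$ into $2^n$ equal parts. Discard a closed cell if one of the first $n$ inequalities fails at $(a,y)$ for all vertices $y$ of the cell, and hence on the whole cell. Cells containing $\psi(a)$ are never discarded.

For $\varepsilon>0$, the compact set of points of $Y$ at distance at least $\varepsilon$ from $\psi(a)$ is covered by finitely many open sets, on each of which one inequality fails. So for large $n$ all cells meeting this set are discarded. The diameter of the union of the remaining cells therefore tends to zero. To approximate $\psi(a)$, we wait until this diameter is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fatou}]
Suppose that the condition holds, and let $\cA$ be an automaton over $\Lambda$ computing a $\Gamma$-valued function $f$. The family $1,\xi_1,\dots,\xi_k$ lies in $\Lambda$, so it is linearly independent over $\Gamma^c$. As $\xi\in D$, Lemma~\ref{lem:hull} shows that $D$ has non-empty interior. Hence $D$ contains a rational point $z$, and $\cA(z)$ computes $f$ with weights in $F$. If $\Gamma=\Z$, we finish with Lemma~\ref{lem:round}.

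Suppose now that $\sum_j\zeta_jc_j=0$, where the $\zeta_j\in\Lambda$ are linearly independent over $F$ and the $c_j\in\Gamma^c$ are not all zero. Express the $c_j$ in a basis of their $F$-span, collect terms, and drop those with coefficient zero. We obtain a relation
\[
\nu_0\omega_0+\dots+\nu_d\omega_d=0,
\]
where $\omega_0,\dots,\omega_d\in\Gamma^c$ are linearly independent over $F$ and the $\nu_i$ are non-zero elements of the $F$-span of $\Lambda$. Some term remains because the $\zeta_j$ are independent, and then necessarily $d\ge1$.

Changing the signs of both $\nu_i$ and $\omega_i$ where needed, and multiplying by a positive integer, we may assume that all $\nu_i$ are in $\Lambda$ and at least $1$. For $i\ge1$ let $\lambda_i=\nu_i$, and let $\theta_i$ be the fractional part of $\omega_i/\omega_0$. Then $1,\theta_1,\dots,\theta_d$ are linearly independent over $F$, and
\[
\lambda_0=\sum_{i=1}^d\lambda_i\theta_i=-\nu_0-\sum_{i=1}^d\lfloor\omega_i/\omega_0\rfloor\,\nu_i\in\Lambda.
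\]
Theorem~\ref{thm:need} gives a $\Gamma$-valued function computed by a linearly ambiguous automaton over $\Lambda$. If it were recognisable over $\Gamma$, there would be positive $\beta_i\in F$ with $\sum_i\beta_i\theta_i\in F$. This contradicts the independence of $1,\theta_1,\dots,\theta_d$.
\end{proof}

\section{Finitely ambiguous automata}\label{sec:finite}

The ambiguity of an automaton is either bounded or grows at least linearly~\cite{WS}. The following theorem therefore shows that the ambiguity in Example~\ref{ex:theta} cannot be lowered.

\begin{thm}\label{thm:finite}
A $\Q$-valued function computed by a finitely ambiguous automaton over $\R$ is recognisable over $\Q$. If it is $\Z$-valued, then it is recognisable over $\Z$.
\end{thm}
\begin{proof}
We use the notation of Section~\ref{sec:fatou} with $F=\Q$, and show that $D$ is a rational polyhedron. Being non-empty, it then contains a rational point. The second claim follows by Lemma~\ref{lem:round}.

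After multiplying by a common denominator, we view each $\wt_\rho$ as a vector in $\Z^{k+1}$. For every $j$, the words with at least $j$ accepting runs form a regular language, and hence so do those with exactly $j$. A finite automaton can read a word of the latter language and guess $j$ pairwise distinct accepting runs $\rho_1,\dots,\rho_j$ on it. By Parikh's theorem~\cite{Parikh}, the resulting tuples $(\wt_{\rho_1},\dots,\wt_{\rho_j})$ form a semilinear set. Only finitely many $j$ occur.

Let $E$ be the set of differences $\wt_\rho-\wt_{\rho'}$, where $\rho$ and $\rho'$ are accepting runs on the same word and $\rho'$ has the largest weight among the plain ones. It is Presburger-definable from the sets of tuples, so it is semilinear~\cite{GS}. We have $D=\{z\mid v(z)\le0\text{ for all }v\in E\}$. For a linear set $v_0+\N v_1+\dots+\N v_r$, this condition is equivalent to $v_i(z)\le0$ for $0\le i\le r$. Thus finitely many rational inequalities define $D$.
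\end{proof}

\section{Deciding recognisability over the integers}\label{sec:decide}

Since irrational weights can be removed in some cases but not in others, we may ask for an algorithm that tells these cases apart. There is none, even for a single quadratic irrational.

\begin{thm}\label{thm:decide}
Deciding whether an automaton with weights in $\Z+\Z\sqrt2$ is equivalent to an automaton over $\Z$ is $\Sigma^0_2$-complete. It is $\Sigma^0_2$-hard already for linearly ambiguous automata that compute $\Z$-valued functions.
\end{thm}
\begin{proof}
The property says that some automaton over $\Z$ agrees with the given one on all words. Agreement on one word is decidable, so the problem is in $\Sigma^0_2$.

For hardness we reduce from finiteness of a recursively enumerable set $I\subseteq\N$, which is $\Sigma^0_2$-complete~\cite{Soare}. Take $\Gamma=\Z$, $d=1$, $\theta_1=\sqrt2-1$, $\lambda_1=1$ and $\kappa=3$. Let $P$ be the set of correct words whose length is in $I$. From an enumerator of $I$ we compute the automaton for the function $f$ of Section~\ref{sec:need}. By Remark~\ref{rem:P} it is linearly ambiguous, $f$ is $\Z$-valued, and $f$ is not recognisable over $\Q$ if $I$ is infinite.

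If $I$ is finite, replace by zeros all digits of $\theta_1$ at positions beyond the elements of $I$. The words of $P$ remain correct for the resulting rational number. By Remark~\ref{rem:indep}, $f$ is recognisable over $\Q$, and by Lemma~\ref{lem:round} it is recognisable over $\Z$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have determined the Fatou extensions of the max-plus semirings over $\Z$ and over the subfields of $\R$. Write $\mathrm{Rec}(S)$ for the class of $\Z$-valued functions recognisable over $S$, and $\R_{\mathrm{alg}}$ for the real algebraic numbers. Our results give
\[
\mathrm{Rec}(\Z)=\mathrm{Rec}(\Q)\ \subsetneq\ \mathrm{Rec}(\Q(\sqrt2))\ \subsetneq\ \mathrm{Rec}(\R_{\mathrm{alg}})\ \subsetneq\ \mathrm{Rec}(\Q^c)=\mathrm{Rec}(\R).
\]
Negating all weights gives the same results for min-plus automata. We leave open the classification when the smaller semiring comes from an arbitrary subgroup of $\R$.

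\end{document}
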